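\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\Pin}{\succ^{\mathrm{in}}}
\newcommand{\Pout}{\succ^{\mathrm{out}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mn}{M$^\natural$}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1}:}

\title{Efficient Major Transition Exchange with Multiple Applications\\ and General Distributional Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a major transition program, a student needs one permission to leave her major and another to enter a new one, and each permission must follow a priority. Cheng, Yu and Zheng (2025) give efficient mechanisms when every student makes one application and every major has a floor and a ceiling. They leave multiple applications open. We give a polynomial-time efficient mechanism for preference lists of any length and any M-convex constraint on enrollments, with ties allowed in both preferences and priorities. The convexity condition is exact: admitting two colleges with any fixed constraint that is not M$^\natural$-convex makes the problem NP-hard. We also show that no efficient mechanism is strategy-proof. Under strict preferences and priorities, a version of our mechanism can be manipulated by at most one student per major, which is optimal up to a constant factor. Finally, already in the original model, it is hard to test whether a given outcome is efficient, and hard to approximate the largest number of transfers.
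\end{abstract}

\section{Introduction}

Universities let students change majors, but they control who leaves, who enters, and how large each major becomes. In the Chinese Major Transition Program, a student must be released by her current major and admitted by the new one. Every major therefore has a \emph{dual priority}: it ranks those who want to leave and, separately, those who want to enter. An outcome is \emph{permissible} if eligibility is granted in priority order on both sides and enrollments satisfy the distributional constraints.

\citet{CYZ} introduce this framework. They assume that each student applies to one major, that priorities are strict, and that each major has its own floor and ceiling. Their main theorem turns any permissible outcome with \emph{eligibility maximization} (EM) into a permissible outcome that is weakly better for all students and Pareto efficient among permissible outcomes. They name multiple applications, and the strategic problems these create, as the next question.

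We answer that question and determine how far the answer extends.

First, we give a polynomial-time efficient mechanism in which students rank any number of majors (Theorem~\ref{Th_main}). Preferences and priorities may have ties. The feasible enrollments may form any M-convex set, which covers nested floors and ceilings on majors, departments and colleges. With strict preferences, the mechanism can also be required to weakly improve on any \emph{separated} outcome. Permissible EM outcomes are separated, so the guarantee of \citet{CYZ} is a special case.

Second, we study incentives (Theorem~\ref{Th_inc}). Efficiency and strategy-proofness are incompatible, even with four students and lists of length two. However, with strict preferences and priorities, one version of our mechanism leaves at most one student in each major able to gain from a misreport, however many students there are. No efficient mechanism improves on this by more than a constant factor.

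Third, we locate the boundary of tractability (Theorem~\ref{Th_dich}). Fix any constraint that a college may place on the enrollments of its majors. If it is \Mn-convex, an efficient outcome can be found in polynomial time. If it is not, the problem is NP-hard, even when only two colleges use it. Three other natural strengthenings are also NP-hard (Theorem~\ref{Th_hard}): improving an arbitrary permissible outcome to an efficient one, allowing type-specific quotas, and approximately maximizing the number of transfers.

\medskip
\textbf{Related literature.}
The closest work is \citet{CYZ}. We take from it the division of majors into overdemanded and other majors, and the plan of running a transfer-in process followed by a transfer-out process. We know of no earlier polynomial-time efficient mechanism for multiple applications under a dual priority.

This paper belongs to the literature on reassignment with priorities, which includes \citet{DU} and \citet{CTT}. \citet{KK} find efficient fair matchings under regional balance by executing improvement cycles. There each school has one priority, and every student can claim a seat. Here a student can claim a seat only if she is released, and who is released is part of the solution. Our transfer-in process builds on their cycles and on those of \citet{EE08,EE17}. It sets aside students who cannot be improved, an idea used by \citet{Kesten} and \citet{TY}.

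A second literature extends top trading cycles \citep{SS} to constrained markets. \citet{Suzuki} give an efficient and strategy-proof mechanism, TTC-M, for M-convex constraints. \citet{IK} treat generalized matroid constraints on sets of students and prove a maximal domain theorem for strategy-proofness. \citet{Kawase} adds indifferences. These mechanisms do not treat priorities as hard constraints, and their outcomes need not be permissible. Our transfer-out process is TTC-M with an added blocking rule. Unlike that of \citet{IK}, our maximal domain theorem concerns computation.

Our reductions use the idea behind the hardness of finding a path that avoids forbidden pairs \citep{GMO}. \citet{Aziz} prove hardness results for fair matching with initial enrollments when siblings have joint preferences. Our results need no such complementarity in preferences.

Section 2 sets up the model, and Section 3 shows by example what changes with multiple applications. Section 4 defines separated outcomes. Section 5 presents the mechanism and discusses incentives and computational limits. Section 6 concludes. All proofs are in the Appendix.

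\section{Model}

Let $I$ and $M$ be finite sets of students and majors. Student $i$ starts in major $\omega_i$ and applies to a set $\alpha_i\subseteq M\setminus\{\omega_i\}$, which may be empty. She has a complete and transitive preference $R_i$ over $\alpha_i\cup\{\omega_i\}$, with strict part $P_i$, and $m\,P_i\,\omega_i$ for all $m\in\alpha_i$. Preferences are \emph{strict} if there are no ties. Write $\omega_m=\{i\mid\omega_i=m\}$ and $\alpha_m=\{i\mid m\in\alpha_i\}$.

Major $m$ has a transfer-out priority $\Pout_m$ on $\omega_m$ and a transfer-in priority $\Pin_m$ on $I\setminus\omega_m$. Both are strict partial orders, so ties are allowed. We call a priority \emph{linear} if it ranks every pair. ``Weakly above'' means above or identical to, and similarly for ``weakly below.''

An \textbf{assignment} $\mu$ gives each student a major $\mu_i\in\alpha_i\cup\{\omega_i\}$. Student $i$ \emph{moves} if $\mu_i\ne\omega_i$, and she \emph{desires} $m$ if $m\,P_i\,\mu_i$. Let $x^\mu\in\Z^M$ be the vector of enrollments. For a vector $x$, write $x(S)=\sum_{m\in S}x_m$, and let $e_m$ be a unit vector. The \textbf{distributional constraint} is a set $\Q\subseteq\Z^M_{\ge0}$ that contains $x^\omega$ and whose vectors all sum to $|I|$. Assignment $\mu$ is \emph{feasible} if $x^\mu\in\Q$. Algorithms access $\Q$ through a membership test.

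An \textbf{outcome} $(E,A,\mu)$ consists of a transfer-out eligibility set $E\subseteq I$, transfer-in eligibility sets $A_m\subseteq\alpha_m$, and an assignment $\mu$ such that
\begin{itemize}
\item every student $i\notin E$ stays in $\omega_i$;
\item every student $i\in E$ receives a best major in $\{\omega_i\}\cup\{m\mid i\in A_m\}$.
\end{itemize}
The outcome \textbf{respects dual priority} if, for each $m$, every student above a member of $E\cap\omega_m$ in $\Pout_m$ is in $E$, and every applicant above a member of $A_m$ in $\Pin_m$ is in $A_m$. It is \textbf{permissible} if it respects dual priority and $\mu$ is feasible. We then call $\mu$ permissible too.

Assignment $\nu$ \emph{weakly dominates} $\mu$ if $\nu_i\,R_i\,\mu_i$ for all $i$. It \emph{Pareto dominates} $\mu$ if in addition some student is strictly better off. A permissible outcome is \textbf{efficient} if no permissible assignment Pareto dominates its assignment. A mechanism is efficient if it always returns such an outcome. The model of \citet{CYZ} is the case in which $|\alpha_i|=1$ for all $i$, priorities are linear, and $\Q$ is given by a floor and a ceiling for each major.

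Permissibility can be read off the assignment. Let $E(\mu)$ be the set of students who are weakly above some mover in the transfer-out priority of their initial major. Let $A_m(\mu)$ be the set of applicants to $m$ who are weakly above, in $\Pin_m$, some student who moves to $m$.

\begin{lemma}\label{Le_test}
Every permissible outcome $(E,A,\mu)$ has $E\supseteq E(\mu)$ and $A_m\supseteq A_m(\mu)$ for all $m$. A feasible assignment $\mu$ is permissible if and only if no student $i\in E(\mu)$ desires a major $m$ with $i\in A_m(\mu)$. In that case $(E(\mu),A(\mu),\mu)$ is a permissible outcome.
\end{lemma}

If $\nu$ weakly dominates $\mu$, then every mover at $\mu$ is a mover at $\nu$. Hence $E(\mu)\subseteq E(\nu)$.

A nonempty set $\Q$ of integer vectors is \textbf{M-convex} if it has the following \emph{exchange property}: whenever $x,y\in\Q$ and $x_u>y_u$, there is $v$ with $x_v<y_v$ such that
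\[
x-e_u+e_v\in\Q\qquad\text{and}\qquad y+e_u-e_v\in\Q .
\]
Requiring only $x-e_u+e_v\in\Q$ gives an equivalent condition \citep[Theorem~4.3]{Murota}. Floors and ceilings on a family of sets of majors, any two of which are nested or disjoint, define an M-convex constraint \citep{Murota}. We assume that $\Q$ is M-convex, except in Section~\ref{Sec_limits}.

\section{Motivations}

With one application, a student who has moved is fully satisfied. With several, she may move to her second choice and still hold a claim on her first.

\begin{example}\label{Ex}
For $k=1,\dots,4$, student $i_k$ starts in major $m_k$. Each major must have exactly one student. The lists, best major first, are
\[
i_1: m_2,m_3\qquad i_2: m_1\qquad i_3: m_1,m_4\qquad i_4: m_3 .
\]
Priorities are linear, with $i_3\Pin_{m_1}i_2$ and $i_1\Pin_{m_3}i_4$. Write $[kl]$ for the swap between $i_k$ and $i_l$. Apart from $\omega$, the feasible assignments are $[12]$, $[13]$, $[34]$ and $[12]+[34]$.
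\end{example}

Each single swap is permissible and efficient. Top trading cycles produces $[12]+[34]$, which is not permissible: $i_3$ has been released, prefers $m_1$, and outranks $i_2$ there. Collecting only first choices is also costly. If $i_2$ withdraws her application, then first choices alone allow no transfer, although $[13]$ would benefit both of its participants.

A mechanism must therefore use whole lists and also keep track of the claims that each transfer creates. Checking claims after the fact is not enough, because Theorem~\ref{Th_hard} shows that it is hard to tell whether a given outcome can be improved. We start instead from outcomes in which the two kinds of eligibility are rationed in different parts of the market.

\section{Separated Outcomes}

A set $S\subseteq M$ is \textbf{saturated} at $x\in\Q$ if $y(S)\le x(S)$ for all $y\in\Q$. A permissible outcome $(E,A,\mu)$ is \textbf{separated by} $O\subseteq M$ if
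\begin{enumerate}
\item[(1)] $\omega_m\subseteq E$ for every $m\in O$;
\item[(2)] $A_m=\alpha_m$ for every $m\notin O$;
\item[(3)] $O$ is saturated at $x^\mu$.
\end{enumerate}
Every problem has two such outcomes. The outcome $(I,\emptyset,\omega)$ releases everyone, admits no one, and is separated by $M$. The outcome $(\emptyset,\alpha,\omega)$ admits every applicant, releases no one, and is separated by $\emptyset$.

Suppose that preferences are strict and $\Q$ is given by a floor and a ceiling for each major. Following \citet{CYZ}, an outcome has \emph{eligibility maximization} if no major can enlarge its own eligibility sets while respecting its dual priority and its own floor and ceiling.

\begin{proposition}\label{Prop_EM}
Every permissible EM outcome is separated by $O=\{m\mid A_m\ne\alpha_m\}$.
\end{proposition}

To move seats between majors we need three facts about M-convex sets. Given $x\in\Q$, write $u\rightsquigarrow v$ if $u\neq v$ and $x+e_u-e_v\in\Q$. Given a linearly ordered set $T\subseteq M$, the \textbf{partner} at $x$ of a major $u\notin T$ is the first $v\in T$ with $u\rightsquigarrow v$, if there is one.

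\begin{lemma}\label{Le_exch}
Let $x\in\Q$.
\begin{enumerate}
\item[(1)] A set $S$ is saturated at $x$ if and only if there are no $u\in S$ and $v\notin S$ with $u\rightsquigarrow v$.
\item[(2)] If $u\rightsquigarrow v\rightsquigarrow w$ and $u\ne w$, then $u\rightsquigarrow w$.
\item[(3)] Let $u_1,\dots,u_r\notin T$ have distinct partners $v_1,\dots,v_r$ at $x$. Then $x'=x+\sum_{p<r}(e_{u_p}-e_{v_p})$ lies in $\Q$, and $v_r$ is the partner of $u_r$ at $x'$. In particular, $x+\sum_{p\le r}(e_{u_p}-e_{v_p})\in\Q$.
\end{enumerate}
\end{lemma}

These facts are familiar in discrete convex analysis, and \citet{Kawase} proves a matroid form of (3). We include short proofs for completeness.

\section{An Efficient Mechanism}

The input is an outcome $(E^0,A^0,\mu^0)$ separated by a set $O$. We assume that \emph{either preferences are strict or $O=M$}. The first process improves the students in $O$, and the second improves the rest.

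\subsection{A Process for Transfer-in Exchanges}

The process keeps an assignment $\mu$ and a shrinking set $L\subseteq O$ of \emph{live} majors. A student is live if $\mu_i\in L$. She is a \textbf{claimant} if she is live or belongs to $E(\mu)$. Claimants are the students whose transfer-in priority may have to be honored. We form a directed graph on $L$ with two kinds of arcs.
\begin{itemize}
\item A live student $j$ gives a \emph{student arc} $\mu_j\to m$ if $m\in L\setminus\{\mu_j\}$, $m\,R_j\,\mu_j$, and no claimant above $j$ in $\Pin_m$ desires $m$. The arc is \emph{strict} if $m\,P_j\,\mu_j$.
\item There is a \emph{seat arc} $u\to v$ if $u\rightsquigarrow v$ at $x^\mu$.
\end{itemize}

\begin{center}\textbf{The transfer-in process}\end{center}
\begin{description}
\item[Step 0.] Set $\mu=\mu^0$ and $L=O$.
\item[Step $k\ge1$.] If $L=\emptyset$, stop and return $\mu^1=\mu$. Otherwise form the graph.
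\begin{enumerate}
\item[(a)] If some strict arc lies on a cycle, take a shortest cycle through that arc. Move each student who gives an arc of this cycle along her arc.
\item[(b)] Otherwise, remove from $L$ a strongly connected component that no arc enters.
\end{enumerate}
\end{description}

A removal in (b) ends the claims of those students in the component who are not in $E(\mu)$. This may create new arcs at the next step.

\begin{proposition}\label{Prop_in}
The transfer-in process runs in polynomial time. Its output $\mu^1$ is permissible, weakly dominates $\mu^0$, and has $E(\mu^1)\subseteq E^0$. If a permissible $\nu$ weakly dominates $\mu^1$, then no student in $E^0$ is strictly better off at $\nu$, and $\nu$ and $\mu^1$ assign the same set of students to $O$.
\end{proposition}

In Example~\ref{Ex}, start from $(I,\emptyset,\omega)$. The arcs are $m_1\to m_2$, $m_1\to m_3$, $m_3\to m_1$ and $m_3\to m_4$, so the process executes $[13]$. No further cycle appears.

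\subsection{A Process for Transfer-out Exchanges}

This process keeps an assignment $\mu$, a set $W$ of \emph{waiting} students and a set $C$ of \emph{closed} majors. A waiting student is still in her initial major. Fix an order on $M$ and a linear extension of each transfer-out priority, all independent of the preferences.

\begin{center}\textbf{The transfer-out process}\end{center}
\begin{description}
\item[Step 0.] Set $\mu=\mu^1$, $C=O$ and $W=\{i\mid\omega_i\notin O,\ i\notin E(\mu^1)\}$.
\item[Step $k\ge1$.] If $W=\emptyset$, stop and return $\mu$. Otherwise let $T$ be the set of majors that have a waiting student.
\begin{enumerate}
\item[(a)] Close every major outside $T$ that has no partner in $T$ at $x^\mu$.
\item[(b)] Each major in $T$ points to its first waiting student. Each other non-closed major points to its partner. Each student who is pointed to points to her best non-closed major, which may be her own.
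\item[(c)] Such a student $i$ is a \textbf{blocker} if she prefers some major $m$ with $i\in A_m(\mu)$ to the major she points to. If there are blockers, \emph{dismiss} from $W$ every waiting student weakly below a blocker in a transfer-out priority. Otherwise \emph{clear} all cycles: assign each student on a cycle to the major she points to, and remove her from $W$.
\end{enumerate}
\end{description}

A blocker has already been granted entry to a major that can take no one else. She cannot be released, and so neither can anyone below her. Dismissed students keep their initial majors.

\begin{proposition}\label{Prop_out}
If preferences are strict, the transfer-out process stops after at most $|I|$ rounds of (a)--(c). Its output is permissible and efficient, and it weakly dominates $\mu^1$.
\end{proposition}

In Example~\ref{Ex}, start from $(\emptyset,\alpha,\omega)$. The first step clears $[12]$. Then $m_1$ and $m_2$ close, and $i_3$ is a blocker because $i_3\in A_{m_1}(\mu)$. She is dismissed, and the result is $[12]$.

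\subsection{The Two-stage Mechanism}

The \textbf{two-stage mechanism} runs the transfer-in process and then the transfer-out process. It returns $(E(\mu),A(\mu),\mu)$ for the final assignment $\mu$. If $O=M$, the second stage is empty. If $O=\emptyset$, the first stage is empty.

\begin{theorem}\label{Th_main}
Let the distributional constraint be M-convex. Let preference lists have any length, and let priorities be any strict partial orders.
\begin{enumerate}
\item[(1)] With input $(I,\emptyset,\omega)$, the two-stage mechanism returns an efficient outcome in polynomial time, even if preferences have ties.
\item[(2)] If preferences are strict, then for every separated input it returns, in polynomial time, an efficient outcome whose assignment weakly dominates that of the input.
\end{enumerate}
\end{theorem}

By Proposition~\ref{Prop_EM}, part (2) contains the guarantee in Theorem~1 of \citet{CYZ}. It also shows that an EM outcome need not be computed first.

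\subsection{Discussion}

\subsubsection{Incentives}

In this subsection, true and reported preferences are strict. A student can \emph{manipulate} a mechanism at a profile if reporting another list gives her a major that she strictly prefers. A mechanism is \emph{strategy-proof} if this never happens. Let $\psi$ be the two-stage mechanism with input $(\emptyset,\alpha,\omega)$ and $O=\emptyset$.

\begin{theorem}\label{Th_inc}
\leavevmode
\begin{enumerate}
\item[(1)] A student can manipulate $\psi$ only if she is a blocker in the run with truthful reports. If transfer-out priorities are linear, then at every profile at most one student from each major can manipulate $\psi$.
\item[(2)] For every $n\ge1$ there is a market with $|M|=4n$, linear priorities and fixed major sizes in which every efficient mechanism has a profile at which at least $|M|/12$ students can manipulate. All lists involved have length at most two. In particular, no efficient mechanism is strategy-proof.
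\end{enumerate}
\end{theorem}

Blockers do not move, so no student who obtains a transfer under $\psi$ can gain from a misreport. The proof of (2) uses list truncation, in the manner of \citet{AB}.

\subsubsection{Computational limits}\label{Sec_limits}

Let $K$ be a finite set and let $B\subseteq\Z^K_{\ge0}$ be finite and nonempty. The set $B$ is \textbf{\Mn-convex} if
\[
\tilde B=\{(-z(K),z)\mid z\in B\}\subseteq\Z^{\{0\}\cup K}
\]
is M-convex. This is the standard form of M-convexity for sets whose total is not fixed. In a \textbf{$B$-problem}, the majors are partitioned into colleges. Each college is either a single major with a floor and a ceiling, or a copy of $K$ whose enrollment vector must lie in $B$.

\begin{theorem}\label{Th_dich}
Fix $B$.
\begin{enumerate}
\item[(1)] If $B$ is \Mn-convex, an efficient outcome of a $B$-problem can be found in polynomial time.
\item[(2)] Otherwise it is NP-hard to find one, and even to decide whether any permissible assignment moves a student. This holds when two colleges use $B$, all other majors have fixed size, priorities are linear, and each student makes at most one application.
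\end{enumerate}
\end{theorem}

For example, part (2) applies to a major that must either close or enroll between two and fifty students. It also applies to the overlapping ceilings $z_1+z_2\le1$ and $z_2+z_3\le1$.

Three other ways of strengthening Theorem~\ref{Th_main} fail unless $\mathrm P=\mathrm{NP}$, already in the balanced case of the model of \citet{CYZ}.

\begin{theorem}\label{Th_hard}
Suppose that each student makes one application, priorities are linear, and every major has fixed size.
\begin{enumerate}
\item[(1)] Deciding whether a given permissible outcome is efficient is coNP-complete. Hence it is NP-hard to find an efficient outcome that weakly dominates a given permissible one.
\item[(2)] If students have two types and each major must also keep its number of each type, it is NP-hard to find an efficient outcome.
\item[(3)] For every $\varepsilon\in(0,1)$, it is NP-hard to approximate the largest number of movers in a permissible outcome within a factor $|I|^{1-\varepsilon}$.
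\end{enumerate}
\end{theorem}

Part (1) shows that Theorem~\ref{Th_main}(2) needs some condition on the input. It contrasts with the single-priority setting of \citet{KK}, where improvement cycles characterize efficiency. Part (2) shows that the extension to constraints on sets of students, which \citet{IK} obtain for top trading cycles, is not available under a dual priority.

\section{Conclusion}

Multiple applications can be added to a major transition program without giving up dual priority, efficiency or fast computation. The same holds for ties and for M-convex enrollment constraints, and no college constraint outside the \Mn-convex class can be admitted unless $\mathrm P=\mathrm{NP}$. Strategy-proofness is lost, but with strict preferences and priorities the scope for manipulation can be confined to one student per major.

Two questions remain open. We do not know whether every separated outcome can be improved to an efficient one in polynomial time when preferences have ties. We also have not determined the best constant in Theorem~\ref{Th_inc}.

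\appendix
\section{Proofs}

\pf{Lemma~\ref{Le_test}}
In a permissible outcome, a student who moves to $m$ lies in $E\cap A_m$. Dual priority then gives both inclusions. No student in $E\cap A_m$ desires $m$, so the condition is necessary.

Conversely, $E(\mu)$ and $A(\mu)$ respect dual priority by transitivity. Students outside $E(\mu)$ stay. Each student in $E(\mu)$ holds a major available to her, and the condition says that no better major is available. \qed

\pf{Proposition~\ref{Prop_EM}}
We follow the proof of Lemma~1 in \citet{CYZ}. Let $A_m\ne\alpha_m$. Adding a $\Pin_m$-maximal missing applicant to $A_m$ changes the enrollment of $m$ by $0$ or $+1$. By EM, the change is $+1$ and $m$ is at its ceiling.

Suppose that $\omega_m\not\subseteq E$. Adding a $\Pout_m$-maximal missing student to $E$ changes the enrollment of $m$ by $0$ or $-1$. The two additions concern different students, so their effects add up. Either the second addition alone or both together leave the enrollment unchanged, which contradicts EM.

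Thus every major in $O$ releases all its students and is at its ceiling. In particular, $O$ is saturated. \qed

\pf{Lemma~\ref{Le_exch}}
(1) Necessity is immediate. For sufficiency, suppose that some $y\in\Q$ has $y(S)>x(S)$, and take such a $y$ nearest to $x$ in the $\ell_1$ norm. Pick $u\in S$ with $y_u>x_u$. The exchange property gives $v$ with $y_v<x_v$, $y-e_u+e_v\in\Q$ and $u\rightsquigarrow v$. By hypothesis $v\in S$. Then $y-e_u+e_v$ has the same sum over $S$ as $y$ and is nearer to $x$, a contradiction.

(2) The vectors $x+e_u-e_v$ and $x+e_v-e_w$ differ by $e_u+e_w-2e_v$. Exchange at $w$ must use $v$, and it gives $x+e_u-e_w\in\Q$.

(3) By induction it suffices to prove the following. If $u,u'\notin T$ have distinct partners $v,v'$ at $x$, then $v$ is the partner of $u$ at $x+e_{u'}-e_{v'}$.

We first show that $y=x+e_u-e_v+e_{u'}-e_{v'}$ lies in $\Q$. This claim is symmetric, so assume that $v'$ precedes $v$. Apply exchange to $x+e_{u'}-e_{v'}$ and $x+e_u-e_v$ at coordinate $v$. It uses $v'$ or $u$. Using $v'$ would give $x+e_u-e_{v'}\in\Q$, although $v$ is the partner of $u$. So it uses $u$, and $y\in\Q$.

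Now drop the assumption on the order of $v$ and $v'$. Suppose that $z=x+e_{u'}-e_{v'}+e_u-e_t\in\Q$ for some $t\in T$ preceding $v$. Apply exchange to $x$ and $z$ at $t$. It uses $u$ or $u'$. Using $u$ would give $u\rightsquigarrow t$, which is impossible. Using $u'$ gives both $u'\rightsquigarrow t$ and $x+e_u-e_{v'}\in\Q$. The first fact shows that $v'$ is $t$ or precedes it, and so precedes $v$. The second then contradicts that $v$ is the partner of $u$. \qed

\pf{Proposition~\ref{Prop_in}}
Separation has two consequences:
\begin{enumerate}
\item[(S1)] Every student assigned to $O$ at $\mu^0$ lies in $E^0$, because she either started in $O$ or moved.
\item[(S2)] Students in $E^0$ desire only majors in $O$ at $\mu^0$, because the other majors admit all applicants.
\end{enumerate}
We prove that the following statements hold throughout the process.
\begin{enumerate}
\item[(I1)] $\mu$ is feasible and weakly dominates $\mu^0$, $L$ is saturated at $x^\mu$, and all claimants lie in $E^0$.
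\item[(I2)] No claimant $i$ desires a major $m$ with $i\in A_m(\mu)$.
\item[(I3)] If a permissible $\nu$ weakly dominates $\mu$, then $\nu$ and $\mu$ assign the same set of students to $L$, and no non-live student in $E^0$ is strictly better off at $\nu$.
\end{enumerate}

\underline{Step 0.} Statements (I1) and (I2) follow from (S1) and Lemma~\ref{Le_test}. If $O=M$, then (I3) is trivial. Otherwise preferences are strict, so a student who changes major from $\mu^0$ to $\nu$ goes to one she desires. By (S1) and (S2), the students in $O$ remain in $O$. By saturation, nobody else enters $O$. By (S2), no student of $E^0$ outside $O$ is improved.

\underline{Case (a).} The cycle consists of a strict arc and a shortest path from its head to its tail. The students on it are distinct, because their arcs have distinct tails. Let $u_1\to v_1,\dots,u_r\to v_r$ be the seat arcs in their order along the path. The vectors $e_{\text{head}}-e_{\text{tail}}$ sum to zero around the cycle, so the moves change $x^\mu$ by $\sum_p(e_{u_p}-e_{v_p})$.

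By Lemma~\ref{Le_exch}(2), a shortest path has no two consecutive seat arcs, so these $2r$ majors are distinct. It also has no shortcut $u_p\rightsquigarrow v_q$ with $p<q$. Thus $v_p$ is the partner of $u_p$ in the ordered set $(v_r,\dots,v_1)$. By Lemma~\ref{Le_exch}(3), the new assignment $\mu'$ is feasible. It Pareto dominates $\mu$. The live students are unchanged, so $L$ remains saturated.

No new claimant appears. Indeed, a student who moves for the first time comes from a major in $L$. Every student who started in that major is either still there, and so live, or has already moved, and so lies in $E(\mu)$. This proves (I1).

Suppose that a claimant $i\in A_m(\mu')$ desires $m$ at $\mu'$. Then she desired $m$ at $\mu$, and $i\Pin_m j$ for some mover $j$ with $\mu'_j=m$. If $\mu_j=m$, this contradicts (I2) at $\mu$. If not, it contradicts the definition of the arc given by $j$. So (I2) holds. Finally, (I3) persists because any $\nu$ that weakly dominates $\mu'$ also weakly dominates $\mu$.

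\underline{Case (b).} Let $S$ be the removed component. No seat arc goes from $L\setminus S$ to $S$, and $L$ is saturated. By Lemma~\ref{Le_exch}(1), $L\setminus S$ is saturated. The set of claimants can only shrink, so (I1) and (I2) persist.

For (I3), let a permissible $\nu$ weakly dominate $\mu$. No strict arc has its head in $S$: its tail would also be in $S$, so it would lie on a cycle. Consider a live student $j$ with $\nu_j=m\in S$ and $m\ne\mu_j$. Since $\omega_j$ is her uniquely worst major, $j$ is a mover at $\nu$.

We claim that no claimant above $j$ in $\Pin_m$ desires $m$ at $\mu$. Otherwise take a $\Pin_m$-maximal such claimant $i$. If $i$ is live, she gives a strict arc into $m$, which is impossible. If $i$ is not live, then $i\in E(\mu)\subseteq E(\nu)$ and $i\in A_m(\nu)$. By (I1) and (I3), she still desires $m$ at $\nu$. This contradicts Lemma~\ref{Le_test}.

Hence $j$ gives an arc $\mu_j\to m$. It follows that $\mu_j\in S$ and that $j$ is not strictly better off. By (I3), live students remain in $L$ at $\nu$, so the students in $L\setminus S$ remain in $L\setminus S$. By saturation, nobody else enters $L\setminus S$. So the students in $S$ remain in $S$, and none of them is strictly better off. This is (I3) for $L\setminus S$.

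\underline{Conclusion.} Case (a) strictly improves some student, so it occurs at most $|I||M|$ times. Case (b) occurs at most $|M|$ times. Each step takes polynomial time. At the end $L=\emptyset$, and the claimants are exactly $E(\mu^1)$. By (I1), (I2) and Lemma~\ref{Le_test}, $\mu^1$ is permissible and $E(\mu^1)\subseteq E^0$. By (I3), no student in $E^0$ can be improved. The statement about $O$ is (I3) at Step 0, applied to $\nu$ and to $\mu^1$. \qed

\pf{Proposition~\ref{Prop_out}}
A major in $T$ is never closed, so every student who is pointed to has a major to point to. Every pointer leads to a vertex that has a pointer, so there is a cycle. Partners lie in $T$, so every cycle contains a student. Each round therefore shrinks $W$. Only waiting students change major, and they leave their initial majors, so no one is ever made worse off. No one enters a closed major, so $A_m(\mu)$ is constant once $m$ is closed.

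\underline{(1) Feasibility.} Clearing the cycles changes $x^\mu$ by $\sum(e_u-e_v)$, where the sum is over the pointers from a major $u$ to its partner $v$ on these cycles. The cycles are disjoint, so these partners are distinct. Lemma~\ref{Le_exch}(3) applies.

\underline{(2) Dual priority.} Call a student \emph{released} if she belongs to $E(\mu^1)$ or has been on a cleared cycle. We claim that if a released student $i$ desires $m$, then $m$ is closed and $i\notin A_m(\mu)$. For $i\in E(\mu^1)$, this holds at Step 0 by (S2) and Proposition~\ref{Prop_in}. For a student on a cycle, it holds when the cycle is cleared, since she gets her best non-closed major and is not a blocker. The claim persists because $A_m(\mu)$ is constant for closed $m$.

Next, every student in $E(\mu)$ is released. Suppose that $j$ moves in this process and $i\Pout_{\omega_j}j$. Then $i$ was not waiting when $j$ was pointed to. If $i$ had been dismissed, $j$ would have been dismissed with her, by transitivity. Since $\omega_i\notin O$, student $i$ either lies in $E(\mu^1)$ or was on a cleared cycle. By Lemma~\ref{Le_test}, $\mu$ is permissible.

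\underline{(3) Efficiency.} Let a permissible $\nu$ weakly dominate the output. We show that at all times
\begin{enumerate}
\item[(J1)] $\nu_i=\mu_i$ for every student $i\notin W$;
\item[(J2)] $\nu$ assigns no waiting student to a closed major.
\end{enumerate}
At Step 0, every non-waiting student lies in $E^0$, and every waiting student is outside $O$. Both statements then follow from Proposition~\ref{Prop_in} and strictness of preferences.

Suppose that $u$ is closed in (a) but $\nu$ assigns a waiting student to $u$. The current students of $u$ are not waiting, so $x^\nu_u>x^\mu_u$ by (J1). Exchange gives $v$ with $x^\nu_v<x^\mu_v$ and $u\rightsquigarrow v$ at $x^\mu$. By (J1), $v\in T$. So $u$ has a partner, a contradiction.

Suppose that $i$ is a blocker because of a major $m$. The movers to $m$ at $\mu$ are not waiting, so $i\in A_m(\nu)$ by (J1). By (J2), $\nu_i$ is not closed, so $i$ desires $m$ at $\nu$. Lemma~\ref{Le_test} gives $i\notin E(\nu)$. Hence no student weakly below $i$ moves at $\nu$, and dismissals preserve (J1).

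A student on a cleared cycle receives her best non-closed major, and this is her final major. At $\nu$ she is weakly better off and, by (J2), in a non-closed major. So she has the same major, and (J1) is preserved.

At the end $W=\emptyset$, so $\nu$ equals the output. \qed

\pf{Theorem~\ref{Th_main}}
For (1), we have $O=M$ and $E^0=I$, so $\mu^1$ is efficient by Proposition~\ref{Prop_in}. Part (2) follows from Propositions~\ref{Prop_in} and~\ref{Prop_out}. \qed

\pf{Theorem~\ref{Th_inc}}

\underline{Statement (1).} Suppose that $i$ is never a blocker in the truthful run, and that a misreport gives her a major $m'$ that she strictly prefers to her truthful result. Then $m'\ne\omega_i$. In the misreport run she therefore leaves $W$ on a cycle, and she is never a blocker or dismissed.

As long as the two runs have the same $(\mu,W,C)$ and $i$ is waiting, they have the same blockers and the same pointers, except possibly hers. So they agree until the first step $k$ at which $i$ is on a cleared cycle in at least one run. There are no blockers at step $k$, and $m'$ is not closed. If $i$ is on a cycle in the truthful run at step $k$, she gets a major at least as good as $m'$, a contradiction. So she is on a cycle only in the misreport run. The truthful run then has, at step $k$, a path of pointers from $m'$ to $i$ that contains no blocker.

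We show that this path persists in the truthful run, free of blockers, until $i$ is on a cleared cycle. Consider a step at which she is not. Following pointers from any vertex of the path leads to $i$, so the path meets no cleared cycle. Dismissals affect only majors that point to blockers, and these are not on the path. We check each kind of pointer.
\begin{itemize}
\item A major of $T$ on the path keeps its waiting students, so it keeps its pointer.
\item Any other major on the path has its partner $v$ on the path, so $v$ differs from the partners on the cleared cycles. By Lemma~\ref{Le_exch}(3), $v$ remains its partner. This is still true after $T$ shrinks, since $v$ stays in $T$. In particular, the major is not closed.
\item A student $j\neq i$ on the path keeps her pointer, since its target is not closed. Each major $m$ that she prefers to it was already closed, so $A_m(\mu)$ is unchanged and she does not become a blocker.
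\end{itemize}
Thus $i$ is never dismissed. She is eventually on a cleared cycle while $m'$ is not closed, and she gets a major at least as good as $m'$. This is a contradiction.

If $\Pout_m$ is linear, all waiting students of $m$ are dismissed as soon as one of them is a blocker. So each major has at most one blocker.

\underline{Statement (2).} Use the market of Example~\ref{Ex}, varying only the lists of $i_1$ and $i_3$. Write $(23;14)$ for the profile of that example, $(3;14)$ for the profile in which $i_1$ lists only $m_3$, and so on. Any single swap that the lists allow is permissible. The assignment $[12]+[34]$ is not permissible if $i_3$ lists $m_1$, and it is permissible at $(23;4)$. An efficient mechanism must therefore choose as follows.
\begin{center}
\begin{tabular}{|c|c||c|c|}
\hline
Profile & Possible choices & Profile & Forced choice\\\hline
$(23;14)$ & $[12]$, $[13]$, $[34]$ & $(23;4)$ & $[12]+[34]$\\
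$(3;14)$ & $[13]$, $[34]$ & $(3;1)$ & $[13]$\\
$(23;1)$ & $[12]$, $[13]$ & $(2;1)$ & $[12]$\\\hline
\end{tabular}
\end{center}
Consider its choice at $(23;14)$.

\emph{Case $[12]$.} Student $i_3$ gains by listing only $m_4$.

\emph{Case $[34]$.} If the choice at $(3;14)$ is $[13]$, then $i_1$ gains at $(23;14)$ by listing only $m_3$. If it is $[34]$, then $i_3$ gains at $(3;14)$ by listing only $m_1$.

\emph{Case $[13]$.} If the choice at $(23;1)$ is $[12]$, then $i_3$ gains at $(23;1)$ by adding $m_4$. If it is $[13]$, then $i_1$ gains at $(23;1)$ by listing only $m_2$.

So someone can manipulate at one of the three profiles in the left column.

Now take $n$ disjoint copies of the market, with students applying only within their own copy. An efficient outcome is efficient in each copy. Draw each copy's profile independently and uniformly from the three profiles. Conditional on the other copies, the argument above shows that a given copy contains a manipulator with probability at least $1/3$. Hence some profile has at least $n/3=|M|/12$ manipulators. \qed

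\bigskip
The remaining proofs share one construction. Each applicant in it makes one application, so we draw her as an arc from her initial major to the major she applies to. Let $\Phi$ be a 3-SAT formula with variables $X_1,\dots,X_n$ and $r$ clauses. The \textbf{network} of $\Phi$ has the following majors and students.
\begin{itemize}
\item \emph{Chain 1} has majors $g_0,\dots,g_n$ and one major for each literal. For each $\ell\in\{X_j,\neg X_j\}$ there are students $g_{j-1}\to\ell$ and $\ell\to g_j$.
\item \emph{Chain 2} has majors $h_0,\dots,h_r$ and a major $(j,\ell)$ for each literal $\ell$ of clause $j$. There are students $h_{j-1}\to(j,\ell)$ and $(j,\ell)\to h_j$.
\item For each major $(j,\ell)$ there is a \emph{cross student} $\neg\ell\to(j,\ell)$. Cross students rank above chain students in all priorities.
\item There are four \emph{terminal students}: $s_1$ enters $g_0$, $t_1$ leaves $g_n$, $s_2$ enters $h_0$, and $t_2$ leaves $h_r$. Their other ends lie outside the network.
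\end{itemize}
All network majors have fixed size. Priorities not specified here or below are arbitrary linear orders. A set of network students is \emph{balanced} if equally many of them enter and leave each network major.

\begin{lemma}\label{Le_net}
\leavevmode
\begin{enumerate}
\item[(1)] Suppose that the network students who move at a permissible assignment form a nonempty balanced set. Then the moving terminals are $\{s_1,t_1\}$, $\{s_2,t_2\}$, $\{s_1,t_2\}$ or all four. A cross student moves exactly in the case $\{s_1,t_2\}$. If all four move, $\Phi$ is satisfiable.
\item[(2)] If $\Phi$ is satisfiable, there is a balanced set $Y$ that contains all four terminals and no cross student, such that every network student outside $Y$ has an end at a major $\ell$ or $(j,\ell)$ that no student of $Y$ touches.
\end{enumerate}
\end{lemma}

By Lemma~\ref{Le_test}, when $Y$ moves and no one else touches these literal majors, the network students outside $Y$ cause no violation of permissibility.

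\begin{proof}
(1) Identify each terminal with the indicator that she moves, and let $c$ be the number of moving cross students. Summing balance over each chain gives $s_1=t_1+c$ and $t_2=s_2+c$. The network is acyclic, so some terminal moves. This gives the four cases.

If all four move, then $c=0$ and the movers form one path through each chain. Call a literal true if the first path visits it. Suppose that the second path visits $(j,\ell)$ and $\ell$ is false. Then the cross student $\neg\ell\to(j,\ell)$ outranks a mover at both of her ends. By Lemma~\ref{Le_test} she must move, contrary to $c=0$. So every clause contains a true literal.

(2) Take the terminals, the path through the true literals in chain 1, and a path through one true literal of each clause in chain 2. Each remaining chain student has an unvisited literal major as an end. So does each cross student, because $\neg\ell$ is unvisited whenever $(j,\ell)$ is visited.
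\end{proof}

For $x,y\in\Z^K$, let $[x,y]$ be the set of integer vectors that lie between $x$ and $y$ in every coordinate. A \emph{step} is a vector of the form $\pm e_k$, or $e_l-e_k$ with $k\ne l$.

\begin{lemma}\label{Le_obs}
If $B$ is not \Mn-convex, there are $x,y\in B$ and $a\in K$ such that $y-x$ is not a step and $y$ is the unique $z\in B\cap[x,y]$ with $z_a\ne x_a$.
\end{lemma}

\begin{proof}
Consider the following property.
\begin{enumerate}
\item[(R)] Whenever $x,y\in B$ and $x_a\ne y_a$, some $z\in B\cap[x,y]$ has $z_a\ne x_a$ and differs from $x$ by a step.
\end{enumerate}
If (R) fails at $(x,y,a)$, replace $y$ by a point $z\in B\cap[x,y]$ with $z_a\ne x_a$ that is nearest to $x$. This gives the required triple. It remains to show that (R) implies the one-sided exchange property for $\tilde B$. By \citet[Theorem~4.3]{Murota}, $\tilde B$ is then M-convex.

Exchange at coordinate $0$ says the following: if $x(K)<y(K)$, then $x+e_b\in B$ for some $b$ with $x_b<y_b$. We use induction on $\|x-y\|_1$. If $x\le y$, this is immediate from (R). Otherwise pick $a$ with $x_a>y_a$ and apply (R) to $(y,x,a)$. It gives $y'\in B\cap[x,y]$ of the form $y+e_a$ or $y+e_a-e_b$. This point is nearer to $x$ and has $y'(K)\ge y(K)$, so the induction hypothesis applies to $x$ and $y'$.

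Now consider exchange at $a\in K$ with $x_a>y_a$. By (R), either $x-e_a+e_b\in B$ for some $b$ with $x_b<y_b$, and we are done, or $x-e_a\in B$. In the latter case, if $x(K)>y(K)$, we exchange $a$ with coordinate $0$. If $x(K)\le y(K)$, apply the previous paragraph to $x-e_a$ and $y$. It gives $x-e_a+e_b\in B$ with $(x-e_a)_b<y_b$. Here $b\ne a$, so $x_b<y_b$.
\end{proof}

\pf{Theorem~\ref{Th_dich}}

\underline{Statement (1).} Intervals are \Mn-convex, so every college has an \Mn-convex constraint. We check that $\Q$ is M-convex. Let $x,y\in\Q$ and $x_u>y_u$, and apply exchange at $u$ in the lifted constraint of the college of $u$. If it uses another major, we are done. If it uses coordinate $0$, then this college accepts $x-e_u$ and $y+e_u$, and its total is larger at $x$ than at $y$. Some other college then has a smaller total at $x$ than at $y$. Exchange at coordinate $0$ of that college gives a major $v$ with $x_v<y_v$ such that it accepts $x+e_v$ and $y-e_v$. Hence $x-e_u+e_v$ and $y+e_u-e_v$ lie in $\Q$. Now apply Theorem~\ref{Th_main}.

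\underline{Statement (2).} Take $x,y,a$ from Lemma~\ref{Le_obs}. Create two copies $K'$ and $K''$ of $K$, with initial enrollments $x$ and $y$. For each $k\in K$, create $|x_k-y_k|$ \emph{links} between its copies $k'$ and $k''$. They are directed from $k'$ to $k''$ if $x_k>y_k$, and from $k''$ to $k'$ otherwise. Let $\Lambda$ be the set of links. Since $y-x$ is nonzero and not a step, $|\Lambda|\ge2$.

Pick a link $p$ at coordinate $a$ and any other link $q$. Route these two links through the two chains of the network of $\Phi$: for the link given chain $j$, student $s_j$ starts at its tail and student $t_j$ applies to its head. Give chain 1 to $p$ if $p$ leaves $K'$, and chain 2 to $p$ otherwise. Every other link is a single student. The remaining students of $K'$ and $K''$ apply nowhere. Each major has enough initial students for its outgoing links, because $x,y\ge0$.

Consider a permissible assignment. Let $U'$ be the set of links whose student at the $K'$ end moves, and define $U''$ similarly. For a link at coordinate $k$, let $\delta=\operatorname{sign}(y_k-x_k)\,e_k$, and extend $\delta$ additively to sets of links. The enrollments of $K'$ and $K''$ are
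\[
x+\delta(U')\qquad\text{and}\qquad y-\delta(U'')=x+\delta(\Lambda\setminus U'').
\]
Both lie in $B\cap[x,y]$. Lemma~\ref{Le_obs} therefore gives
\begin{equation}\label{eq_all}
p\in U'\ \Rightarrow\ U'=\Lambda,\qquad\qquad p\notin U''\ \Rightarrow\ U''=\emptyset .
\end{equation}

Suppose that the moving terminals are $\{s_1,t_2\}$. By the choice of chain for $p$, we have $p\in U'\setminus U''$. By \eqref{eq_all}, $U'=\Lambda$ and $U''=\emptyset$. A single-student link lies in both sets or in neither, so $\Lambda=\{p,q\}$. The two students at the $K'$ ends both move, so they are $s_1$ and $t_2$. One leaves $K'$ and the other enters it. Hence $y-x$ is a step, a contradiction.

In every other case, Lemma~\ref{Le_net}(1) gives $U'=U''$. By \eqref{eq_all}, this set is $\emptyset$ or $\Lambda$. If it is empty, nobody moves. If it is $\Lambda$, all four terminals move and $\Phi$ is satisfiable.

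Conversely, if $\Phi$ is satisfiable, move the set $Y$ of Lemma~\ref{Le_net}(2) and all single-student links. The enrollments of $K'$ and $K''$ become $y$ and $x$, and the assignment is permissible.

So some permissible assignment moves a student if and only if $\Phi$ is satisfiable. Any such assignment Pareto dominates $\omega$. Hence an efficient outcome moves a student if and only if $\Phi$ is satisfiable. \qed

\pf{Theorem~\ref{Th_hard}}
All majors added below have fixed size.

\underline{Statement (1).} A permissible assignment that Pareto dominates the given one can be checked by Lemma~\ref{Le_test}, so the problem is in coNP.

For hardness, add one major $H$ to the network. Students $s_1,s_2$ start in $H$, students $t_1,t_2$ apply to $H$, and
\[
s_2\Pout_H s_1,\qquad t_1\Pin_H t_2 .
\]
Add two students $i:g_n\to h_0$ and $i':h_0\to g_n$. Rank $i'$ first at both of her ends, and set $t_1\Pout_{g_n}i$ and $s_2\Pin_{h_0}i$. Let $\mu$ move only $i$ and $i'$. Then $E(\mu)=\{t_1,i,i'\}$, and the students with transfer-in eligibility under $A(\mu)$ are $s_2,i,i'$. So $\mu$ is permissible.

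Suppose that a permissible $\nu$ Pareto dominates $\mu$. Students $i$ and $i'$ still move, so the moving network students form a nonempty balanced set. Moreover, $t_1\in E(\nu)$ and $s_2\in A_{h_0}(\nu)$. By the priorities of $H$ and Lemma~\ref{Le_test}, $s_2$ moves if $s_1$ does, and $t_1$ moves if $t_2$ does. This excludes the first three cases of Lemma~\ref{Le_net}(1), so $\Phi$ is satisfiable.

Conversely, if $\Phi$ is satisfiable, moving $Y\cup\{i,i'\}$ is permissible and Pareto dominates $\mu$. Thus $\mu$ is efficient if and only if $\Phi$ is unsatisfiable. An efficient outcome that weakly dominates $\mu$ differs from $\mu$ exactly when $\mu$ is not efficient, which gives the second claim.

\underline{Statement (2).} Add to the network a major that $t_1$ applies to and $s_2$ starts in, and another that $t_2$ applies to and $s_1$ starts in. Then $t_1$ moves if and only if $s_2$ does, and $t_2$ moves if and only if $s_1$ does. By Lemma~\ref{Le_net}(1), if anyone moves, the moving terminals are $\{s_1,t_2\}$ or all four.

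Give the cross students one type and everyone else the other. No cross student applies to a major in chain 1, so no cross student can be replaced there, and none can move. This excludes $\{s_1,t_2\}$. By Lemma~\ref{Le_net}, an efficient outcome moves a student if and only if $\Phi$ is satisfiable.

\underline{Statement (3).} Use the construction for (2), without types. Let $N\ge2$ be the number of network students, and fix an integer $k>2/\varepsilon$. Replace the major that joins $t_1$ to $s_2$ by a directed path of $N^k$ new students through new majors. These students move if and only if $t_1$ and $s_2$ do, and then all four terminals move.

So the largest number of movers is at least $N^k$ if $\Phi$ is satisfiable, and at most $N$ otherwise. Since $|I|\le2N^k$, we have $|I|^{1-\varepsilon}<2N^{k-2}\le N^{k-1}$. An approximation within a factor $|I|^{1-\varepsilon}$ would therefore distinguish the two cases. \qed

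\end{document}
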